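\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\lb}{\overline{\mathcal L}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\Dir}{\mathcal D}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\hhat}{\widehat h^0}
\newcommand{\Hhat}{\widehat H^0}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volhat}{\widehat{\mathrm{vol}}}
\newcommand{\deghat}{\widehat{\deg}\,}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Logarithmic error terms on arithmetic surfaces]{Logarithmic error terms for linear series on arithmetic surfaces}
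\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about counting small sections in Arakelov geometry.

Yuan and Zhang \cite{YZ1} bounded the logarithm of the number of effective sections of a hermitian line bundle of degree $d$ on an arithmetic surface in terms of its volume, with an error of order $d\log d$. We show that, for a given genus and a given ground field, the correct error is $\log d+O(1)$. The dependence on the field is doubly logarithmic in its degree, and the dependence on the genus disappears outside one explicit range.

In all that follows, $K$ is a number field of degree $\kappa$, and $X$ is a regular projective arithmetic surface over $O_K$ whose generic fiber is geometrically connected of genus $g$.

\subsection{Logarithmic bound for arbitrary line bundles}

Let $\lb=(\mathcal L,\|\cdot\|)$ be a line bundle on $X$ with a continuous, conjugation-invariant metric. Its \emph{effective sections} form the finite set
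$$\Hhat(\lb)=\{s\in H^0(X,\mathcal L):\|s\|_{\sup}\le1\}.$$
Put $\hhat(\lb)=\log\#\Hhat(\lb)$ and $\volhat(\lb)=\limsup 2\hhat(n\lb)/n^2$. Write $d=\kappa\deg\mathcal L_K$, and let $r$ be the dimension of the $K$-span of $\Hhat(\lb)$.

For $r\ge2$ and $g>0$, \cite[Theorem A]{YZ1} reads
$$\hhat(\lb)\le\tfrac12\volhat(\lb)+4d\log(3d).$$
For $g=0$ it has the coefficient $\frac12+\frac1{r-1}$ and an error of the same order. To state our result, set
$$\alpha=\frac12\quad(g>0),\qquad \alpha=\frac12+\frac1{2(r-1)}\quad(g=0).$$

\begin{thma}
There is an absolute constant $C$ with the following properties. Let $\lb$ be a hermitian line bundle on $X$ with $r\ge2$.
\begin{itemize}
\item[(1)] One has
$$\hhat(\lb)\le\alpha\,\volhat(\lb)+\log d+\log\log(3\kappa)+C\min\{g+1,r\}.$$
\item[(2)] One has
$$\hhat(\lb)\le\alpha\,\volhat(\lb)+\log d+\log\log(3\kappa)+C,$$
except possibly when all three of the following hold:
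$$\kappa\le C,\qquad r\le Cg,\qquad r/C\le\volhat(\lb)\le Cr.$$
\end{itemize}
\end{thma}

No positivity is assumed. If $\lb$ is nef, the volume equals $\lb^2$. We have not been able to decide whether the exception in (2) is necessary.

\subsection{A bound with explicit constants}

We do not compute the constant of Theorem A. The first step of its proof gives a fully explicit inequality, which is already stronger than \cite[Theorem A]{YZ1} in every case.

\begin{thmb}
Let $\lb$ be a hermitian line bundle on $X$ with $r\ge2$. Then
$$\hhat(\lb)\le\alpha\,\volhat(\lb)+2r\log(2\kappa+1).$$
\end{thmb}

\subsection{Accuracy of the bounds}

For any $g$ and $K$, take a surface $X$ with a morphism of degree two to $\PP^1_{O_K}$. Let $\lb$ be the pull-back of $\mathcal O(n)$ with its canonical metric. It is nef of volume zero, and $d=2n\kappa$. Every monomial multiplied by a root of unity is effective. If $K$ has $w$ roots of unity, we get
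$$\hhat(\lb)\ge\log d+\log(w/2\kappa).$$
This has the following consequences.
\begin{itemize}
\item For every fixed $g$ and $K$, the error in Theorem A is optimal up to an additive constant.
\item There are cyclotomic fields of arbitrarily large degree with $w\gg\kappa\log\log\kappa$. So the term $\log\log(3\kappa)$ cannot be lowered beyond $\log\log\log\kappa-O(1)$.
\end{itemize}

The coefficient $\alpha$ is also optimal. If the metric of a nef line bundle is multiplied by a constant tending to zero, then $\hhat/\volhat$ tends to $h^0(\mathcal L_K)/(2\deg\mathcal L_K)$. This equals $\alpha$ on $\PP^1$, and tends to $\frac12$ with the degree in every genus.

\subsection{Earlier bounds}

The inequality of \cite{YZ1} was extended to all dimensions by Yuan and Zhang \cite{YZ2} and by Chen \cite{Ch}. On surfaces, their error terms still have order $d\log d$. These papers estimate the successive minima of $H^0(X,\mathcal L)$ and then count lattice points. Using Henk's theorem \cite{He} for the second step, one can reach an error linear in $d$. The minima alone give nothing better, since the unit cube of $\RR^n$ has all its minima equal to $1$ and contains $3^n$ lattice points. We know of no earlier uniform bound with a sublinear error.

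For a line bundle on $\operatorname{Spec}O_K$, the analogue of Theorem A is essentially the counting argument of Loher and Masser \cite{LM}. It is our starting point.

\subsection{Idea of proof}

For effective sections $s_1,\dots,s_m$, the product $\prod_{a<b}(s_a-s_b)$ has norm at most $m^{m/2}$. So on average a difference of effective sections is almost effective. Following \cite{LM}, we make this product small by the pigeonhole principle at infinity. Together with a variant of the filtration of \cite{YZ1}, this proves Theorem B. It also settles Theorem A when $\kappa$ is large and the volume is not small.

The other cases depend on the ratio $\volhat(\lb)/d$.
\begin{itemize}
\item If it is small, and the genus is small compared with the degree, the Hodge index theorem splits the effective sections into few classes whose ratios have small degree. Such ratios are almost constant on large annuli, which makes the pigeonhole principle very efficient.
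\item If it is large, we compute the degree of a space of sections by integrating a determinant over a power of $X$. The fluctuations of random points make the determinant small enough to absorb any error $O(d)$.
\item In between, we restrict to a fiber of a pencil. The points of the fiber have very negative self-intersections, so they meet each other often. This forces the lattice of sections to be sparse.
\end{itemize}
In the last two cases we pass from degrees to lattice points by results of Regev and Stephens-Davidowitz and the slicing theorem of Klartag and Lehec.

Section 2 collects the analytic tools, and \S3 reduces to a standard situation. Theorem B is proved in \S4 and Theorem A in \S5.

\section{Some results on discs, annuli and lattices}

The letters $c,C$ denote positive absolute constants which may change from line to line. We write $x^+=\max\{x,0\}$ and normalize $dd^c\log|z|=\delta_0$. The Dirichlet energy of a smooth real function is $\Dir(\chi)=-\int\chi\,dd^c\chi=\frac1{2\pi}\int|\nabla\chi|^2$.

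\subsection{Points in the disc}

\begin{lemma}\label{vdm}
Let $m\ge2$, $M=\binom m2$, and $|z_1|,\dots,|z_m|\le1$. Then $\frac1M\sum_{a<b}\log|z_a-z_b|$ is at most each of
$$\text{\rm(a)}\ \ \frac{\log m}{m-1},\qquad
\text{\rm(b)}\ \ \frac{\log m+1}{m-1}-\Big|\frac1m\sum z_a\Big|^2-\frac18\Big(1-\frac1m\sum|z_a|^2\Big)^2 .$$
\end{lemma}

\begin{proof}
Part (a) is Hadamard's inequality. For (b), put $p_a=1-|z_a|^2$. The identity $|z_a-z_b|^2=|1-z_a\bar z_b|^2-p_ap_b$ gives
$$\log|z_a-z_b|\le\log|1-z_a\bar z_b|-p_ap_b/8.$$
The mean of $p_ap_b$ over $a\ne b$ is at least $(\frac1m\sum p_a)^2-\frac1m$.

Let $\rho=1-1/m$. Then $|1-\xi|\le\rho^{-1/2}|1-\rho\xi|$ for $|\xi|\le1$, and
$$\sum_{a,b}\log|1-\rho z_a\bar z_b|=-\sum_{k\ge1}\frac{\rho^k}k\Big|\sum_az_a^k\Big|^2\le-\rho\Big|\sum_az_a\Big|^2.$$
Each diagonal term is at least $-\log m$. Hence
$$\sum_{a\ne b}\log|1-z_a\bar z_b|\le-\rho\Big|\sum z_a\Big|^2+m\log m+m/2.$$
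Divide by $m(m-1)$.
\end{proof}

\subsection{Annuli on Riemann surfaces}

An \emph{annulus} in a Riemann surface is an open set $U$ conformally identified with $\{a/2<|z|<2\}$ for some $0<a<1$, or with $\{|z|<2\}$, in which case we put $a=0$. For $1\le t<2$, set $U(t)=\{a/t\le|z|\le t\}$.

Each annulus has a smooth \emph{cut-off function} $0\le\chi\le1$ which equals $1$ on $U(1)$, is supported in $U(4/3)$, and satisfies $\Dir(\chi)+\int|dd^c\chi|\le C$.

The next lemma is a variant of the decompositions used for eigenvalue bounds in \cite{GNY,Ha}.

\begin{lemma}\label{annuli}
Let $\mu$ be a non-atomic probability measure on a compact Riemann surface of genus $g$, and let $k\ge g+1$. There are disjoint annuli $U_1,\dots,U_k$ with $\mu(U_j(1))\ge c/k$.
\end{lemma}

\begin{proof}
We use the planar case of \cite[Theorem 1.1]{GNY}. It says that for a non-atomic measure of mass $\tau$ on $\CC$ and any $n\geq1$, there are $n$ sets $\{\rho\le|z-p|<R\}$ of mass at least $c\tau/n$ whose doubles $\{\rho/2\le|z-p|<2R\}$ are disjoint.

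Call a \emph{chart} a conformal embedding of $\{b/8<|z|<8\}$, or of $\{|z|<8\}$ with $b=0$. Its \emph{core} is $\{b\le|z|\le1\}$. The surface is covered by the cores of at most $C(g+1)$ charts, which fall into $C$ families of disjoint charts. For $g\ge2$, use the hyperbolic metric. By the collar theorem \cite[Chapter 4]{Bu}, the collars of the sufficiently short closed geodesics give at most $3g-3$ disjoint charts, and the injectivity radius is at least $c$ outside their cores. Cover the rest by discs of a fixed small radius centered on a maximal separated set. For $g\le1$, boundedly many discs suffice, or two cylinders if the torus is long.

The cores of one family have total mass at least $c_1$, an absolute constant. After discarding cores of mass less than $c/k$, the total is still at least $c_1/2$. To a remaining core of mass $\tau$, apply the planar result with $n=\lceil2k\tau/c_1\rceil+C_1$. The resulting sets have mass at least $c/k$.

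A double which leaves the chart crosses $\{1\le|z|\le8\}$ or $\{b/8\le|z|\le b\}$. It then fills a fixed proportion of the area of $\{|z|\le10\}$ or of $\{|z|\le2b\}$. So at most $C_1$ doubles leave the chart, for a suitable absolute integer $C_1$. The others give at least $k$ annuli in all.
\end{proof}

Give $\PP^1(\CC)$ the chordal distance $|z-w|/\sqrt{(1+|z|^2)(1+|w|^2)}$ and the invariant area form of mass one. The \emph{area} of a holomorphic map to $\PP^1$ is the integral of the pulled-back form.

\begin{lemma}\label{osc}
Let $U$ be an annulus.
\begin{itemize}
\item[(1)] If $f:U\to\PP^1$ has area at most $\delta$, then $f(U(5/3))$ has diameter at most $C\sqrt\delta$.
\item[(2)] For each $\epsilon>0$ there is a number $n$, independent of $U$, such that among any $n$ holomorphic functions bounded by $4$ on $U(5/3)$, two differ by at most $\epsilon$ on $U(4/3)$.
\end{itemize}
\end{lemma}

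\begin{proof}
For (1) we may assume that $\delta$ is small. By Cauchy--Schwarz, each component of $U\setminus U(5/3)$ contains a concentric circle whose image has length at most $C\sqrt\delta$. Enclose these images in closed discs of radius $C\sqrt\delta$. The complement of the discs is connected and has area greater than $\delta$. On it, the number of preimages in the region bounded by the circles is constant, hence zero. So this connected region maps into the union of the discs.

For (2), truncate the Laurent series, using Cauchy's estimates on the boundary circles of $U(5/3)$.
\end{proof}

\subsection{Theta functions}

Let $\CE$ be a hermitian vector bundle of rank $r$ over $O_K$, with norms $|\cdot|_\sigma$ for $\sigma:K\to\CC$. Let $\mu_1\ge\dots\ge\mu_r$ be its Harder--Narasimhan slopes divided by $\kappa$. They are invariant under extension of $K$, and $\kappa\sum\mu_i^+$ is the largest degree of a subbundle. Put
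$$\vartheta(u)=\log\sum_{s\in\CE}\exp\Big(-\pi e^{-2u}\sum_\sigma|s|_\sigma^2\Big).$$
This function is non-negative and increasing.

\begin{lemma}\label{theta}
For $u\in\RR$ and integers $p\ge2$, $J\ge1$,
\begin{align*}
\vartheta(u)&\le\kappa\sum_i(\mu_i+u)^++Cr\kappa,\\
\vartheta(u+\log p)&\le\vartheta(u)+\tfrac1J\,\vartheta\big(u+J\log(p+1)\big).
\end{align*}
\end{lemma}

\begin{proof}
For a Euclidean lattice $\Lambda$ of rank $n$, write $\theta(\Lambda)=\sum_{x\in\Lambda}e^{-\pi|x|^2}$. Suppose first that $\Lambda$ is stable: it has covolume $1$, and all its sublattices have covolume at least $1$. By \cite[Theorem 6.7]{RS2}, its covering radius is at most $CL_n\sqrt n$, where $L_n$ is the largest isotropic constant of a symmetric convex body in $\RR^n$. By \cite{KL}, $L_n\le C$. (See \cite{LRR} for recent work in this direction.) Let $Q$ be the Voronoi cell, which is symmetric of volume $1$. Jensen's inequality gives $e^{-\pi|x|^2}\le e^{Cn}\int_{x+Q}e^{-\pi|y|^2}dy$. Hence $\theta(\Lambda)\le e^{Cn}$.

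By Poisson summation, $\theta(t\Lambda)\le\max\{1,t^{-n}\}\theta(\Lambda)$, and $\theta(\Lambda)\le\theta(\Lambda')\theta(\Lambda/\Lambda')$ for saturated $\Lambda'$. So for any $\Lambda$, the Harder--Narasimhan filtration gives
$$\log\theta(\Lambda)\le\max_{\Lambda'\subset\Lambda}\deghat\Lambda'+Cn.$$

Now let $\Lambda$ be $\CE$ with the form $\sum_\sigma|s|_\sigma^2$. Over a Galois closure $K'$ of $K$, the bundle $\Lambda\otimes O_{K'}$ embeds isometrically in the orthogonal sum of the $\kappa$ conjugates of $\CE$. The largest degree of a subbundle is additive in orthogonal sums. Thus $\deghat\Lambda'\le\kappa\sum\mu_i^+$. After scaling, this is the first inequality.

By \cite[\S5]{RS1}, sublattices $\Lambda_1,\Lambda_2$ of any $\Lambda$ satisfy $\theta(\Lambda_1)\theta(\Lambda_2)\le\theta(\Lambda_1\cap\Lambda_2)\theta(\Lambda)$. Take $p\Lambda$ and $q\Lambda$ with $q$ prime to $p$, and scale. We obtain
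$$\vartheta(u+\log p)-\vartheta(u)\le\vartheta(u+\log pq)-\vartheta(u+\log q).$$
Sum over $q=(p+1)^j$ for $0\le j<J$. The intervals on the right are disjoint, and the second inequality follows.
\end{proof}

\section{The standard situation}

\subsection{Notations and basic facts}

From now on we omit the bars on hermitian line bundles, and pass to higher regular models when needed. We write $L\ge P$ if $L-P$ has a nonzero effective section.

Let $L(t)$ be $L$ with its metric multiplied by $e^{-t/\kappa}$. For a closed point $y$ of $X_K$, put $h_L(y)=\deghat(L|_{\bar y})/[K(y):K]$. Then
$$h_{L(t)}=h_L+t,\qquad L(t)\cdot P=L\cdot P+t\deg P_K.$$

A hermitian line bundle is \emph{nef} if its metric is semipositive and its degree on every integral curve is non-negative. A product of nef line bundles is non-negative on effective cycles and against effective line bundles. If $L$ is nef, then $\volhat(L)=L^2$. See \cite{Zh,Mo}.

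By the Hodge index theorem \cite{Fa}, the intersection form is negative semidefinite on hermitian $\QQ$-line bundles $G$ of generic degree zero. By approximation, the metric may be any quotient of continuous semipositive metrics. Hence for smooth real $\chi$ on $X(\CC)$,
\begin{equation}\label{hodge}
\Big(\int\chi\,c_1(G)\Big)^2\le-G^2\cdot\Dir(\chi).
\end{equation}
Here $\chi$ need not be conjugation-invariant, since symmetrizing keeps the integral and does not increase $\Dir$.

\subsection{The reduction}\label{reduction}

We call $(X,L,S)$ \emph{standard} if
\begin{itemize}
\item the metric of $L$ is smooth with positive curvature;
\item $0\in S\subset\Hhat(L)$, and $S$ generates $L$;
\item $S$ maps $X_K$ birationally onto a projective curve.
\end{itemize}
Then $L$ is nef. We write
$$D=\deg L_K,\quad d=\kappa D,\quad V=L^2,\quad E=\operatorname{span}_KS,\quad r=\dim E\le D+1.$$
We put $\beta=\frac12$ if $g>0$, and $\beta=\frac12+\frac1{2D}$ if $g=0$.

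Let $\lb$ be as in the theorems, and $S=\Hhat(\lb)$. The nonzero elements of $S$ define a rational map from $X$ to a projective space over $O_K$. Let $X'$ be a desingularization of its image. Give $L'=\mathcal O(1)$ the metric with $\max_{s\in S}\|s(x)\|=1$. After blowing up $X$, we have a morphism $\pi:X\to X'$ with $\lb\ge\pi^*L'$. Therefore
$$\volhat(\lb)\ge\deg\pi\cdot L'^2.$$

The metric of $L'$ is a uniform limit of smaller smooth metrics of positive curvature. So we obtain standard triples $(X',L',S)$ whose self-intersections tend to the original $L'^2$. The rank $r$ is unchanged, and the degree and genus have not increased. Moreover $\beta\le\alpha\deg\pi$. Indeed, $D\ge r-1$, and $\deg\pi\ge2$ if $X$ has positive genus and $X'$ has genus zero.

Hence a bound for $\log\#S$ with main term $\beta V$ gives the same bound for $\hhat(\lb)$ with main term $\alpha\,\volhat(\lb)$. \emph{In the rest of the paper, $(X,L,S)$ is standard.}

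\subsection{The basic inequality}

For any nonzero $u\in H^0(X,nL)$, nefness gives
\begin{equation}\label{basic}
-\int\log\|u\|\,c_1(L)\le nV.
\end{equation}
By Jensen's inequality, every nonzero $s\in H^0(X,L)$ then satisfies
\begin{equation}\label{jensen}
\frac1d\int\|s\|^2c_1(L)\ge e^{-2V/d}.
\end{equation}

Given sections $s_1,\dots,s_m$, we write $M=\binom m2$ and $\Delta=\prod_{a<b}(s_a-s_b)$. Put $m_0=\lceil d\log3d\rceil$, and fix an absolute constant $C_0\ge d(\log m_0+1)/(m_0-1)$.

\section{Proof of Theorem B}

\subsection{One step of the filtration}

Fix $m\ge2$. Let $F\ne0$ be a subspace of $E$, and put $\CF=F\cap H^0(X,L)$. On a suitable model, $\CF$ generates an invertible subsheaf $P_F$ of $L$.

For $\sigma:K\to\CC$, let $F_\sigma^M$ be the span of the $M$-fold products of elements of $F\otimes_\sigma\CC$. Metrize $P_F$ by requiring, at every point $x$,
$$\max\{\|u(x)\|_{P_F}:u\in F_\sigma^M,\ \|u\|_{\sup}\le1\}=1,$$
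where $\|\cdot\|_{\sup}$ always refers to $L$. This metric is continuous and semipositive. We have $\|u(x)\|_{P_F}\le\|u\|_{\sup}$ for $u\in F_\sigma^M$, hence also for $u\in F\otimes_\sigma\CC$. If $F'\subset F$, then $P_{F'}\le P_F\le L$.

Let $e_F=\inf_yh_{P_F}(y)$. It is finite, and $P_F(-e_F)$ is nef. Thus
\begin{equation}\label{top}
V\ge L\cdot P_F\ge De_F.
\end{equation}

Fix $0<\epsilon\le1$ and a closed point $y$ with $h_{P_F}(y)<e_F+\epsilon$. Let $F'\subset F$ consist of the elements vanishing at $y$ as sections of $P_F$. Put $q=\dim F/F'\ge1$.

\begin{lemma}\label{step}
Let $s_0\in S$, and let $n$ be the number of cosets of $F'$ which meet $S\cap(s_0+F)$. Then
$$\log n\le\log(m-1)+q\Big(e_F^++\epsilon+\log4+\frac{\kappa\log m}{m-1}\Big).$$
If $m=\kappa+1$, then also
$$\log n\le q\big(e_F^+-c\min\{e_F^+,\kappa\}+C\log2\kappa\big).$$
\end{lemma}

\begin{proof}
Let $A$ be the image of $(S-s_0)\cap F$ in $F/F'$, so $\#A=n$. Let $T$ be a non-empty set of archimedean places, corresponding to $\kappa'$ embeddings. Let $\BB\subset\prod_{v\in T}(F/F')\otimes K_v$ be the product of the unit balls of the quotient supremum norms.

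The convex hull $\Gamma$ of $A$ in this space satisfies $\Gamma-\Gamma\subset2\BB$. By the Brunn--Minkowski inequality, for $\lambda>0$,
$$\vol(\Gamma+\lambda\BB)\le\vol\big(\tfrac12(\Gamma-\Gamma)+\lambda\BB\big)\le(1+\lambda)^{q\kappa'}\vol\BB.$$
By averaging, for measurable $\BB'\subset\BB$, the number of points of $A$ in some translate $z+\lambda\BB'$ is at least
\begin{equation}\label{average}
n\,(1+1/\lambda)^{-q\kappa'}\vol\BB'/\vol\BB.
\end{equation}

Suppose that this translate contains $m$ points $z+\lambda w_a$ of $A$, coming from $s_a\in S$. Then $\Delta$ is an integral section of $MP_F$ which is nonzero at $y$. Hence
$$h_{P_F}(y)\ge-\sum_\sigma\operatorname*{mean}_{y'}\frac1M\log\|\Delta(y')\|_{P_F},$$
where $y'$ runs over the complex points of $y$ above $\sigma$.

For $\sigma$ outside $T$, use $\|\Delta\|_{\sup}\le m^{m/2}$. For $\sigma$ in $T$, we have $(s_a-s_b)(y')=\lambda(w_a(y')-w_b(y'))$ with $\|w_a(y')\|_{P_F}\le1$. So Lemma \ref{vdm}(a) gives
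$$h_{P_F}(y)\ge\kappa'\log(1/\lambda)-\frac{\kappa\log m}{m-1}.$$
Take a single place for $T$, take $\BB'=\BB$, and define $\lambda$ by $\kappa'\log(1/\lambda)=e_F^++\epsilon+\kappa\log m/(m-1)$. This contradicts the choice of $y$. Thus \eqref{average} is at most $m-1$. Since $\kappa'\le2$ and $\lambda\le1$, the first bound follows.

For the second bound, let $\varphi(w)$ be the mean of $\|w(y')\|^2_{P_F}$ over all $y'$ above $T$. If $w$ is uniform in $\BB$, then $w(y')$ lies in the unit disc and has an even log-concave density on a real space of dimension at most two. This density decreases along rays, so $\|w(y')\|\le\rho$ with probability at least $\rho^2$. Hence $\varphi$ has mean at most $\frac12$. The set $\BB'=\{\varphi\le\frac34\}$ therefore has volume at least $\frac13\vol\BB$.

With this $\BB'$ and $m=\kappa+1$, Lemma \ref{vdm}(b) and convexity give
$$h_{P_F}(y)\ge\kappa'\big(\log(1/\lambda)+\tfrac1{128}\big)-\log m-1.$$
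Put $t=e_F^++\log m+20$, and choose $T$ maximal with $\kappa'\le t/10$. Then $\kappa'\ge\min\{\kappa,t/30\}$. Choose $\log(1/\lambda)=t/\kappa'-\frac1{128}$, so that $\lambda<\frac1{256}$. Again we contradict the choice of $y$. Therefore
$$\log n\le\log3\kappa+q\kappa'\big(\log(1/\lambda)+\lambda\big)\le\log3\kappa+q\big(t-\kappa'/256\big).\qedhere$$
\end{proof}

Taking $m=\lceil\kappa\log3\kappa\rceil$ and using \eqref{top}, we get for every line $F\subset E$
\begin{equation}\label{line}
\#(S\cap F)\le C\kappa\log(3\kappa)\,e^{V/D}.
\end{equation}

\subsection{The whole filtration}

By \S\ref{reduction}, Theorem B follows from the first inequality below. The intersection estimates in the proof are those of Xiao \cite{Xi} and of \cite[\S4]{YZ1}.

\begin{prop}\label{filt}
There is a number $e_0\ge0$ such that $N=L(-e_0)$ is nef and the following holds. Put $W=N^2=V-2De_0$. Put $W_*=W/D$ if $g>0$, and $W_*=0$ if $g=0$. Then
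\begin{align}
\log\#S&\le\min\{\beta V-W_*/14,\ rV/D\}+2r\log(2\kappa+1),\label{f1}\\
\log\#S&\le\beta V-c\min\{V,d\}+Cr\log2\kappa.\label{f2}
\end{align}
\end{prop}

\begin{proof}
Take $m=\kappa+1$. Starting with $F_0=E$, define $F_{j+1}=F_j'$ until the zero space is reached. Put $q_j=\dim F_j/F_{j+1}$ and $e_j=e_{F_j}$. The generic degrees of the $P_{F_j}$ decrease strictly.

The bundle $P_E$ is $L$ with a larger metric, and it is generated by the effective sections in $S$. So $e_0\ge0$, and $N$ is nef. We claim that
\begin{equation}\label{claim}
\sum q_je_j^+\le\beta V-W_*/14.
\end{equation}

Let $0=j_0<\dots<j_n$ be the indices at which $e_j$ exceeds all its earlier values. Write
$$r_i=\dim F_{j_i},\qquad D_i=\deg(P_{F_{j_i}})_K,\qquad\delta_i=e_{j_i}-e_{j_{i-1}}.$$
Replacing each $e_j^+$ by the running maximum, we get
$$\sum q_je_j^+\le re_0+\Theta,\qquad\Theta=\sum_{i\ge1}r_i\delta_i.$$

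Put $N_0=N$, and $N_i=P_{F_{j_i}}(-e_{j_i})$ for $i\ge1$. These bundles are nef, and $N_{i-1}\ge N_i(\delta_i)$. Intersecting with $N_{i-1}+N_i$, or with $N$, and summing, we obtain
$$W\ge\sum_{i\ge1}(D_{i-1}+D_i)\delta_i,\qquad W\ge D\sum_{i\ge1}\delta_i.$$

If $g=0$, then $r_i\le D_i+1$, so $D_{i-1}+D_i\ge2r_i-1$. Hence $2\Theta\le W+W/D$. Together with $r\le D+1$, this gives \eqref{claim}.

If $g>0$, then $r\le D$, and $D\ge3$ by birationality. When $D_i>0$, we have $r_i\le D_i$, so $D_{i-1}+D_i\ge2r_i+1$. When $D_i=0$, we have $r_i=1$ and $D_{i-1}\ge2$. Let $\delta$ be the sum of the $\delta_i$ with $D_i>0$. Then
$$W\ge2\Theta+\delta,\qquad\Theta\le D\delta+W/D.$$
Eliminating $\delta$ gives
$$\Theta\le\frac{D+1/D}{2D+1}\,W\le\Big(\frac12-\frac1{14D}\Big)W.$$
This proves \eqref{claim}.

Now $\#S$ is at most the product of the bounds of Lemma \ref{step} over all steps. The first bound gives
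$$\log\#S\le\sum q_je_j^++r\big(\epsilon+\log(4\kappa(\kappa+1))\big).$$
For small $\epsilon$, this yields \eqref{f1} by \eqref{claim} and \eqref{top}. By \eqref{top} we also have $\min\{e_j^+,\kappa\}\ge e_j^+\min\{1,d/V\}$. So the second bound yields \eqref{f2}.
\end{proof}

\section{Proof of Theorem A}

Write $S^*=S\setminus\{0\}$. Let $\mu_\sigma$ be the probability measure $c_1(L)/D$ on $X_\sigma(\CC)$.

For $s,t\in S^*$ with $f=s/t$ non-constant, let $H_f$ be the pull-back under $f$ of $\mathcal O(1)$ with its canonical metric. It is nef, $H_f^2=0$, and $H_f\le L$. In particular $L\cdot H_f\le V$. Away from the poles of $f$, its curvature is $dd^c\log^+|f|$.

\subsection{Case of small volume}

We first show that the sections fall into few classes, and then count each class.

\begin{lemma}\label{classes}
Given $B\ge1$ and $\eta>0$, there are $n$ and $\delta>0$ with the following property. If $g+1\le BD$ and $V\le\delta d$, then $S^*$ is covered by fewer than $n$ sets
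$$S(s_0,\eta)=\{s\in S^*:\deg(s/s_0)\le\eta D\},\qquad s_0\in S^*.$$
\end{lemma}

\begin{proof}
It suffices to exclude $n$ sections $s_i\in S^*$ with $\theta_{ii'}=\deg(s_i/s_{i'})/D>\eta$ for all $i\ne i'$. The bundle $G_{ii'}=H_{s_i/s_{i'}}-\theta_{ii'}L$ has generic degree zero, and $-G_{ii'}^2\le2V$.

Apply Lemma \ref{annuli} to each $\mu_\sigma$ with $k=\lceil C_1BD\rceil$, where $C_1$ is a large absolute constant. We get $k\kappa\geq d$ annuli $U_j$ with cut-off functions $\chi_j$. Each $U_j(1)$ has $c_1(L)$-mass at least $\ell=c/B$. By \eqref{basic}, and by \eqref{hodge} applied to linear combinations of the $\chi_j$, the numbers
$$\xi_j=-\sum_i\int_{U_j}\log\|s_i\|\,c_1(L)+\sum_{i\ne i'}\Big(\int\chi_j\,c_1(G_{ii'})\Big)^2$$
have sum at most $Cn^2V$.

Each $f_i=s_i/s_1$ has total area at most $d$. So for at least three quarters of the $j$, at least half of the $f_i$ have area at most $8/C_1$ on $U_j$. Fix such a $j$ with $\xi_j\le Cn^2\delta$.

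If $\delta$ is small in terms of $n$ and $B$, there is a point of $U_j(1)$ at which all $\|s_i\|\ge\frac12$. By Lemma \ref{osc}(1), at least half of the $f_i$ then satisfy $\frac14\le|f_i|\le4$ on $U_j(5/3)$. Let $\epsilon>0$. If $n$ is large in terms of $\epsilon$, Lemma \ref{osc}(2) gives $i\ne i'$ such that $f=s_i/s_{i'}$ satisfies $|f-1|\le\epsilon$ on $U_j(4/3)$. Therefore
$$\eta\ell\le\theta_{ii'}\int\chi_j\,c_1(L)\le\int\log^+|f|\,dd^c\chi_j+\sqrt{\xi_j}\le C\epsilon+Cn\sqrt\delta.$$
Choosing $\epsilon$, then $n$, then $\delta$, we get a contradiction.
\end{proof}

\begin{lemma}\label{oneclass}
Given $B\ge1$ and $\epsilon>0$, there are $\eta>0$ and $C'$ with the following property. If $V\le Bd$ and $g+1\le\eta D$, then for every $s_0\in S^*$,
$$\log\#S(s_0,\eta)\le\epsilon V+\log m_0+C'.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{annuli} to each $\mu_\sigma$ with $k=\lceil\sqrt\eta D\rceil\ge\eta^{-1/2}$. We get $k\kappa$ annuli, and each $U_j(1)$ has $c_1(L)$-mass at least $\ell=cD/k\ge c/(2\sqrt\eta)$.

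For $b\ge1$, let $T$ be the least even integer greater than $(2V+C_0)/(b\ell)$. Fix $b$, depending only on $B$, so large that $T\le k\kappa$ whenever $k\ge4$. Partition $\PP^1(\CC)$ into at most $Ce^{8b}$ cells of diameter at most $e^{-4b}$.

For $s\in S(s_0,\eta)$, call $j$ \emph{good} if the image of $U_j(1)$ under $s/s_0$ has diameter at most $e^{-4b}$. The area of $s/s_0$ is at most $4\sqrt\eta$ on at least three quarters of the annuli. For small $\eta$, these are good by Lemma \ref{osc}(1).

By averaging, there is a set of $T$ indices which contains $T/2$ good indices for at least half of the sections $s$. For each such $s$, record $T/2$ good indices in this set, and for each of them a cell meeting the image. There are at most $e^{CbT}$ possible records.

Suppose that $m_0$ distinct sections have the same record. On the $T/2$ recorded sets $U_j(1)$, any two of their ratios $s/s_0$ and $t/s_0$ are at chordal distance at most $3e^{-4b}$. All norms are at most $1$, so there
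$$\|s-t\|\,\|s_0\|\le6e^{-4b}\le e^{-2b}.$$
Apply \eqref{basic} to the section $\Delta s_0^M$ of $2ML$, using Lemma \ref{vdm}(a) outside these sets. We get $2V\ge b\ell T-C_0$, contrary to the choice of $T$. Hence
$$\log\#S(s_0,\eta)\le\log2m_0+CbT\le\log2m_0+C\sqrt\eta\,(V+1)+Cb.\qedhere$$
\end{proof}

The next lemma serves only to replace $\log\log3d$ by $\log\log3\kappa$.

\begin{lemma}\label{tiny}
If $D\ge C$ and $V\le D^{1/4}$, then $S$ is contained in a union of $D+1$ lines of $E$.
\end{lemma}

\begin{proof}
We use a theorem of Amoroso and David \cite{AD}; see also \cite{AV}. Consider an irreducible curve in $\mathbb G_m^2$ or $\mathbb G_m^3$ which lies on a hypersurface of degree $\omega$, but in no translate of a proper subtorus. Then only finitely many of its points have absolute Weil height less than $c\,\omega^{-1}(\log3\omega)^{-C}$.

By Zhang's inequality \cite[Theorem 6.3]{Zh}, the essential and the absolute minimum of $h_L$ have sum at most $V/D$. So at infinitely many points of $X_K$, all ratios of elements of $S^*$ have Weil height at most $(V+1)/D$.

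Let $\Gamma\subset K(X)^*/K^*$ be the free abelian group generated by these ratios. If its rank is at least three, three ratios define a curve in $\mathbb G_m^3$ as above, of degree at most $CD$. By counting dimensions it lies on a surface of degree at most $C\sqrt D$. This is a contradiction for large $D$.

Suppose that the rank is two and that $S^*$ meets more than $D$ lines. Put $q=\lfloor\sqrt D\rfloor$. Since $\#(\Gamma/q\Gamma)\le D$, some ratio equals $f_1^q$ with $f_1\in\overline K(X)$ non-constant. Choose a ratio $f_2$ multiplicatively independent of $f_1$ modulo constants. On a cover of degree at most $q$, the functions $f_1$ and $f_2^{1/q}$ have degree at most $D$. They define a curve in $\mathbb G_m^2$ of degree at most $2D$, with infinitely many points of height at most $2(V+1)/(qD)$. This is again a contradiction.

If the rank is one, the elements of $S^*$ are scalar multiples of sections $s_0f^i$, and the exponents differ by at most $D$.
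\end{proof}

\begin{prop}\label{small}
There is an absolute constant $0<c_0<1$ such that $V\le c_0d$ implies
\begin{equation}\label{goal}
\log\#S\le\beta V+\log d+\log\log3\kappa+C.
\end{equation}
\end{prop}

\begin{proof}
Fix $\eta\le\frac12$ from Lemma \ref{oneclass} with $B=1$ and $\epsilon=\frac14$. Let $D_1$ be a large absolute constant, and assume first that $D\ge D_1$. We claim that for small $c_0$,
\begin{equation}\label{almost}
\log\#S\le\Big(\frac12-\frac\eta8\Big)V+\log m_0+C.
\end{equation}
If $g+1\le\eta D$, this follows from Lemmas \ref{classes} and \ref{oneclass}.

Otherwise, Clifford's theorem and Riemann--Roch give
$$r\le\max\{D/2+1,\ D+1-g\}\le(1-\eta/2)D.$$
Give $E\otimes_\QQ\RR$, of dimension $n=r\kappa$, the Euclidean form $\frac1d\int\|s\|^2c_1(L)$. Define $t>0$ by $dt^2=V+C_0+1$.

For a unit vector $y$, fewer than $m_0$ elements of $S$ satisfy $\langle s,y\rangle\ge t$. Indeed, the mean of $m_0$ such elements would have length at least $t$. Then Lemma \ref{vdm}(b) and \eqref{basic}, applied to $\Delta$, would give $V\ge dt^2-C_0$.

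Now take $y$ uniformly at random, and put $\tau=te^{V/d}$. By \eqref{jensen},
$$\#S^*\cdot\operatorname{Prob}(y_1\ge\tau)\le m_0.$$
The coordinate $y_1$ has density at least $c\sqrt n(1-u^2)^{n/2}$. The number $\tau$ is as small as we wish if $c_0$ is small and $D_1$ is large. Integrating over $[\tau,\tau+c/\sqrt n]$, we find
$$-\log\operatorname{Prob}(y_1\ge\tau)\le\Big(1+\frac\eta4\Big)\frac{nt^2}2+C.$$
Since $n\le(1-\eta/2)d$, this proves \eqref{almost}.

If $D\le\kappa$ or $\eta V/8\ge\log\log3d$, then \eqref{almost} implies \eqref{goal}. Otherwise $V\le C\log\log(3D^2)\le D^{1/4}$, and \eqref{goal} follows from Lemma \ref{tiny} and \eqref{line}.

Finally, assume $D<D_1$. By birationality, $g\le D^2$. Apply Lemma \ref{classes} with $B=D_1$ and with $1/D_1$ in place of $\eta$. For small $c_0$, it puts $S$ in boundedly many lines. As $1/D\le\beta$, we conclude by \eqref{line}.
\end{proof}

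\subsection{Case of large volume}\label{largesec}

By John's theorem, the spaces $E\otimes_\sigma\CC$ have a conjugation-invariant family of hermitian norms $J_\sigma$ with $J_\sigma\le\|\cdot\|_{\sup}\le\sqrt{2r}\,J_\sigma$. Put
$$|s|_\sigma^2=\frac r2\Big(J_\sigma(s)^2+\int\|s\|^2\mu_\sigma\Big).$$
Then
\begin{equation}\label{john}
\tfrac12\|s\|_{\sup}\le|s|_\sigma\le\sqrt r\,\|s\|_{\sup}.
\end{equation}
These norms make $\CE=E\cap H^0(X,L)$ and its submodules $\CF$ into hermitian bundles. Let $\vartheta$ be the theta function of $\CE$. By \eqref{john},
\begin{equation}\label{count}
\log\#S\le\vartheta(u)+\pi r\kappa e^{-2u},\qquad u\in\RR.
\end{equation}
Keep the notations $e_0,N,W,W_*$ of Proposition \ref{filt}, and put
$$b_k=\frac kD-\frac{k(k-1)}{2D^2}=\frac12-\frac12\Big(1-\frac kD\Big)^2+\frac k{2D^2}.$$

\begin{lemma}\label{det}
For a subspace $F\subset E$ of dimension $k$,
$$\deghat\CF\le ke_0+b_kW+Ck\kappa.$$
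If $1/D\le\epsilon\le1/8$ and $k\ge(1-\epsilon)D$, then
$$\deghat\CF\le ke_0+b_kW+Cd-cd\log(1/\epsilon).$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\CF_2$ be $\CF$ with the $L^2(\mu_\sigma)$-norms. Then
$$\deghat\CF\le\deghat\CF_2-\tfrac12k\kappa\log(r/2).$$
On the $k$-fold fiber product of $X$ over $O_K$, let $L_i,N_i$ be the pull-backs from the $i$-th factor. The determinant is a nonzero section $\Psi$ of $\sum L_i-\det\CF_2$. Its norm is $\|\det(s_i(x_j))\|$ for any orthonormal basis $(s_i)$.

The divisor of $\Psi$ contains the $\binom k2$ diagonals. The product $N_1\cdots N_k$ has degree $WD^{k-2}$ on each of them, and is non-negative on all other components. Also
$$N_1\cdots N_k\cdot L_i=(W+De_0)D^{k-1}.$$
Computing $N_1\cdots N_k\cdot(\sum L_i-\det\CF_2)$ with $\Psi$ and dividing by $D^k$, we obtain
$$\deghat\CF_2\le ke_0+b_kW+\sum_\sigma\int\log\|\Psi\|\,\mu_\sigma^{\otimes k}.$$

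\emph{Step 2.} Fix $\sigma$, write $\mu=\mu_\sigma$, and let $x_1,\dots,x_k$ be independent random points with law $\mu$. Let $F_m\subset F\otimes_\sigma\CC$ be the subspace vanishing at $x_1,\dots,x_m$. Let $\Phi_m(x)$ be the sum of $\|s(x)\|^2$ over an orthonormal basis of $F_m$. By Gram--Schmidt, almost surely
$$\|\Psi\|^2=\prod_{m=0}^{k-1}\Phi_m(x_{m+1}).$$
The mean of $\log\|s(x)\|^2$ over the unit sphere of $F_m$ is $\log\Phi_m(x)-\sum_{1\le i<k-m}1/i$. Hence, with $\mathbf E$ denoting expectation,
$$\int\log\|\Psi\|\,\mu^{\otimes k}\le\frac k2(\log k+1)+\sum_{m=0}^{k-1}\mathbf EY_m,$$
where $Y_m$ is the supremum of $\int\log\|s\|\,\mu$ over that sphere. Jensen's inequality gives $Y_m\le0$. This proves the first assertion.

\emph{Step 3.} Under the second hypothesis, $k>D/2+1$. So $L_K$ is non-special, and $g+1\le3\epsilon D$. We show that
\begin{equation}\label{fluct}
\mathbf EY_{D-j}\le1-cD/j\qquad\text{for }2\sqrt\epsilon D\le j\le c_1D,
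\end{equation}
with an absolute constant $c_1>0$. Summing over $j$ then gives the second assertion.

Put $m=D-j<k$ and $n=\lceil C_1j^2/D\rceil$, where $C_1$ is chosen below. Then $n\ge g+2$. For small $c_1$, we have $n\le D/2\le m$. Take $2n$ annuli from Lemma \ref{annuli} and keep the $n$ lightest. Their cut-off functions $\chi_a$ have supports of mass at most $1/n$, hence $\mu$-variance at least $c/n$.

Let $\Lambda=C_2n$, and solve
$$dd^c\psi_a=\Lambda(\psi_a-\chi_a)\mu.$$
By the maximum principle, $\psi_a\ge0$ and $\sum\psi_a\le1$. Expanding in eigenfunctions gives $\int(\psi_a-\chi_a)^2\mu\le\Dir(\chi_a)/\Lambda$. Fix $C_2$ so large that each $\psi_a$ still has variance $v_a\ge c/n$.

The random variable $R_a=\sum_{i\le m}(\psi_a(x_i)-\int\psi_a\,\mu)$ has second moment $mv_a\ge c$. Its fourth moment is at most $3m^2v_a^2+mv_a$. So $\mathbf E|R_a|\ge c\sqrt{m/n}$ by H\"older's inequality. Put $R=\sum|R_a|$, and fix $C_1$ so large that
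$$\mathbf ER\ge c\sqrt{mn}\ge3j.$$

Let $\psi=\sum\operatorname{sgn}(R_a)\psi_a$. Then $|\psi|\le1$ and $|dd^c\psi|\le2\Lambda\mu$. For a unit vector $s\in F_m$, put $u=\log\|s\|$. We have $\int|u|\,\mu\le1-\int u\,\mu$, since $2u^+\le e^{2u}$. Besides $x_1,\dots,x_m$, the section $s$ has only $j$ zeros. Therefore
$$R-2j\le\int\psi\,(\delta_{\dv s}-D\mu)=\int u\,dd^c\psi\le2\Lambda\Big(1-\int u\,\mu\Big).$$
It follows that $\mathbf EY_m\le1-j/(2\Lambda)$, which gives \eqref{fluct}.
\end{proof}

\begin{prop}\label{large}
There are absolute constants $B_0,D_0\ge1$ such that $\log\#S\le\beta V$ whenever $V\ge B_0d$ and $D\ge D_0$.
\end{prop}

\begin{proof}
For all $k\le r$, we have $ke_0+b_kW\le\beta V+W_*/2$. If $k\le(1-\epsilon)D$, we may subtract $\epsilon^2V/2$ from the right side. By \eqref{count} and Lemma \ref{theta}, $\log\#S\le\max_F\deghat\CF+Cd$. So for $1/D\le\epsilon\le1/8$, Lemma \ref{det} gives
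$$\log\#S\le\beta V+W_*/2+Cd-\min\{\epsilon^2V/2,\ cd\log(1/\epsilon)\}.$$
Add $\frac18$ of this inequality to $\frac78$ of \eqref{f1}. The terms $W_*$ cancel, and
$$\log\#S\le\beta V+Cd-\tfrac18\min\{\epsilon^2V/2,\ cd\log(1/\epsilon)\}.$$
Choose $\epsilon$ small, and then $B_0$ and $D_0$ large.
\end{proof}

\subsection{Case of intermediate volume}

Keep the hermitian bundle $\CE$ of \S\ref{largesec}, with normalized slopes $\mu_1\ge\dots\ge\mu_r$.

\begin{lemma}\label{sparse}
Given $A,B\ge1$ and $0<\eta<1$, there is $\gamma>0$ with the following property. Assume that $V\le Bd$, that $g+1\le\gamma D$, and that $\deg(s/t)\ge\eta D$ for some $s,t\in S^*$. Then $\mu_i\le-A$ for all $i\ge\eta D$.
\end{lemma}

\begin{proof}
Let $F\subset E$ have dimension at least $\eta D$. It suffices to find, over a finite extension of $K$, a nonzero quotient of $\CF$ of normalized slope at most $-A$. We then apply this to the steps of the Harder--Narasimhan filtration. Put
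$$f=s/t,\qquad n=\deg f,\qquad p=\eta/16.$$
We assume $\gamma\le\eta$, so $g\le n$.

\emph{Step 1. A fiber of $f$.} Let $k$ be the rank of the restriction of $F$ to a general fiber of $f$. No nonzero section vanishes on $\lfloor D/n\rfloor+1\le2D/n$ fibers. Hence $k\ge\eta n/2$.

Let $0<\rho<1$ depend only on $\eta$; it is chosen in Step 3. Let $\zeta$ be a root of unity of large prime order $\ell>1/\rho$. We may assume that $[K(\zeta):K]=\ell-1$. We may also assume that $f^{-1}(\zeta)$ consists of $n$ distinct points $x_a$, that $S$ separates them, and that $F$ has rank $k$ on them.

Pass to a finite extension $K'$ over which these points are rational, and to a regular model on which $f$ is a morphism. In the rest of this proof, degrees and intersection numbers are divided by $[K':\QQ]$.

Let $Z$ be the pull-back under $f$ of the arithmetic divisor $(\bar\zeta,\log^+(\rho/|z-\zeta|))$. The latter is linearly equivalent to $(\overline\infty,\log\max\{\rho,|z-\zeta|\})$. So $Z$ has degree $\log\rho$ on each $\bar x_a$, and comparison with $H_f$ gives
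$$L\cdot Z\le V/\kappa+D\log2\le(B+1)D.$$

We split $Z$ into $n$ parts. Its vertical components are contracted by $f$, so they contain no whole fiber, and their intersection matrix is negative definite. There is thus a unique $\QQ$-divisor $\Gamma_a$ supported on them such that $\bar x_a+\Gamma_a$ is orthogonal to all of them. It is effective, and $\bar x_a+\Gamma_a$ is non-negative on every vertical curve.

At each embedding, let $\Omega_a$ be the component of $\{|f-\zeta|<\rho\}$ containing $x_a$. Let $g_a$ be the Green function of $\Omega_a$ with pole $x_a$, extended by zero. The curvature of
$$Z_a=(\bar x_a+\Gamma_a,\ g_a)$$
is the harmonic measure $\nu_a$ of $\Omega_a$ at $x_a$. By uniqueness, $\sum Z_a=Z$.

Put $h_a=L\cdot Z_a$ and $w_{ab}=Z_a\cdot Z_b$. Then
$$h_a\ge\deghat(L|_{\bar x_a})\ge0,\qquad\sum h_a\le(B+1)D.$$
Every $g_b$ vanishes on the support of every $\nu_a$. Hence $w_{ab}=\deghat(Z_a|_{\bar x_b})\ge0$ for $a\ne b$, and $Z\cdot Z_a=\log\rho$. With $G_a=Z_a-Z/n$, it follows that
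\begin{equation}\label{wa}
w_a:=\sum_{b\ne a}w_{ab}=\log\rho-Z_a^2\ge-G_a^2+\log\rho.
\end{equation}

\emph{Step 2. Two inequalities.} For a set $I$ of indices, let $\CF_I$ be the submodule of $\CF\otimes O_{K'}$ vanishing at $x_b$ for all $b\in I$. If $Q=\CF_I/\CF_{I\cup\{a\}}$ is nonzero, we claim that
\begin{equation}\label{piece}
\deghat Q\le h_a-\sum_{b\in I}w_{ab}+\log2.
\end{equation}

Enlarging $K'$, we may assume that $Q$ is generated by one section $u$. Compute $h_a=L\cdot Z_a$ using $u$. The divisor $\dv u-\sum_{b\in I}\bar x_b$ is effective and does not contain $\bar x_a$. So the contribution of the finite places is at least their contribution to $\sum_{b\in I}w_{ab}$.

At an embedding $\sigma$, let $u'\in\CF_I\otimes_\sigma\CC$ be the shortest vector with $u'(x_a)=u(x_a)$. By the Poisson--Jensen formula, the contribution of $\sigma$ is
\begin{align*}
-\log\|u'(x_a)\|+\int g_a\,c_1(L)&=\sum_{y\in\dv u'}g_a(y)-\int\log\|u'\|\,\nu_a\\
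&\ge\sum_{b\in I}g_a(x_b)-\log\|u'\|_{\sup}.
\end{align*}
Now \eqref{piece} follows from \eqref{john}.

For $a\ne b$, choose $s_1,s_2\in S$ separating $x_a$ and $x_b$. Then $s_1\otimes s_2(x_b)-s_2\otimes s_1(x_b)$ is an integral section of $L\otimes(L|_{\bar x_b})$ of norm at most $2$. It vanishes at $x_b$ and not at $x_a$. The same computation gives
\begin{equation}\label{pair}
w_{ab}\le h_a+h_b+\log2.
\end{equation}

\emph{Step 3. Most $w_a$ are large.} We claim that for any $A'>0$, if $\gamma$ is small in terms of $A'$ and $\eta$, then the set $J=\{a:-G_a^2<A'\}$ has at most $pn$ elements. Suppose that $\#J>pn$.

A component of $\{|f-\zeta|<\rho\}$ of degree $e\ge2$ over the disc contains at least $e/2$ critical points, counted with multiplicity. There are at most $4n$ critical points on each $X_\sigma$. Above a given embedding of $K$, the proportion of conjugates of $\zeta$ within $\rho$ of a given critical value is at most $C\rho$. So on average over $\sigma$, the map $f$ is injective on $\Omega_a$ for all but $C\rho n$ indices $a$.

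Take $\rho=cp$ with $c$ small. Then for at least half of the $\sigma$, the set $J_\sigma$ of those $a\in J$ for which $f$ is injective on $\Omega_a$ has $n_\sigma\ge pn/2$ elements. Fix such a $\sigma$.

The $\Omega_a$ with $a\in J_\sigma$ are disjoint discs. By Fourier expansion on the disc, the $\nu_a$-variance of a smooth function $\chi$ is at most its Dirichlet energy on $\Omega_a$. Put $\nu=n_\sigma^{-1}\sum_{J_\sigma}\nu_a$ and $\nu_0=c_1(Z)/n$. Consider the quadratic form
$$T(\chi)=\frac1{n_\sigma}\sum_{a\in J_\sigma}\Big(\int\chi\,(\nu_a-\nu_0)\Big)^2.$$
If $\int\chi\,\nu_0=0$, then $T(\chi)\ge\int\chi^2\nu-\Dir(\chi)/n_\sigma$.

For $g+2\le j\le cn_\sigma$, apply Lemma \ref{annuli} to $\nu$ with $j$ annuli. On the span of the cut-off functions, $\int\chi^2\nu\ge(c/j)\Dir(\chi)$. So $T\ge(c/j)\Dir$ on a space of dimension $j-1$, with a smaller $c$. By the min-max principle, the $(j-1)$-th largest eigenvalue of $T$ relative to $\Dir$ is at least $c/j$. Thus
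$$\operatorname{tr}T\ge c\log\frac{n_\sigma}{g+1}-C\ge c\log\frac{p\eta}{2\gamma}-C.$$

On the other hand, $n_\sigma\operatorname{tr}T$ is the sum over $a\in J_\sigma$ of the squared norms of the functionals $\nu_a-\nu_0$ relative to $\Dir$. For each $a$, the mean of this squared norm over all $\sigma$ is at most $-G_a^2$, by \eqref{hodge}. Therefore
$$nA'\ge\frac{pn}4\Big(c\log\frac{p\eta}{2\gamma}-C\Big).$$
This is false for small $\gamma$, which proves the claim.

\emph{Step 4. Ordering the points.} Put
\begin{gather*}
H=\frac{B+1}{p\eta},\qquad A_1=2A+2+\frac{4(B+1)}{\eta^2},\\
A_2=\frac{2A_1}p+\frac{4(2H+1)}{p^2}.
\end{gather*}
At most $pn$ indices have $h_a>H$. By \eqref{wa} and Step 3, for small $\gamma$ at most $pn$ indices have $w_a<A_2$.

Form a random set $I$ which contains all $b$ with $h_b>H$, and each other index independently with probability $p$. Put $R_a=\sum_{b\in I\setminus\{a\}}w_{ab}$. Suppose $h_a\le H$ and $w_a\ge A_2$. Then $R_a$ has mean at least $pw_a$, and variance at most $p(2H+1)w_a$ by \eqref{pair}. By Chebyshev's inequality, $R_a<A_1$ with probability at most $p$.

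So for some choice of $I$, the set $I\cup\{a:R_a<A_1\}$ has at most $4pn\le k/2$ elements. Order the indices with this set first. Imposing vanishing at the points in this order filters the quotient $\CF_\emptyset/\CF_{\{1,\dots,n\}}$ with $k$ pieces of rank one. At least $k/2$ of them belong to later indices. By \eqref{piece}, the quotient has degree at most
$$(B+1)D+k\log2-kA_1/2.$$
Since $k\ge\eta^2D/2$, this is at most $-kA$.
\end{proof}

\begin{prop}\label{middle}
Given $B\ge1$ and $\epsilon>0$, there is $\gamma>0$ such that $\log\#S\le\epsilon d$ whenever $V\le Bd$ and $g+1\le\gamma D$.
\end{prop}

\begin{proof}
Put $u_0=B+1$. By \eqref{jensen}, every nonzero $s\in\CE$ satisfies $e^{2u_0}\sum_\sigma|s|_\sigma^2\ge r\kappa$. By packing balls,
$$\vartheta(-u_0)\le\sum_{j\ge1}\big((2j+3)e^{-\pi j^2}\big)^{r\kappa}\le1.$$
Choose an integer $p\ge2$ with $2\pi e^{2u_0}/p^2\le\epsilon/4$. Let $J$ be a large integer and $A=J\log(p+1)$. By \eqref{count} at $u=\log p-u_0$ and Lemma \ref{theta},
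$$\log\#S\le1+\vartheta(A)/J+\epsilon d/4.$$

Choose $\eta\le1/(A+B)$ so small that Lemma \ref{oneclass} holds with $\epsilon/(2B)$ in place of $\epsilon$. If all ratios $s/t$ have degree less than $\eta D$, that lemma gives the result for small $\gamma$, since $d\ge1/\gamma$.

Otherwise, Lemma \ref{sparse} gives $\mu_i\le-A$ for $i\ge\eta D$. The first part of Lemma \ref{det} gives $\mu_1\le B+C$. By Lemma \ref{theta},
$$\vartheta(A)\le\eta d(A+B+C)+Cd\le Cd,$$
with an absolute constant on the right. Choose $J$ large in terms of $\epsilon$, and then $\gamma$ small.
\end{proof}

\subsection{End of the proof}

We check when a standard triple can violate \eqref{goal}, with a sufficiently large absolute constant.

By Proposition \ref{small}, it must have $V>c_0d$. Then \eqref{f2} gives
$$\log\#S\le\beta V-cc_0\kappa D+CD\log2\kappa,$$
so $\kappa\le C$. By \eqref{f1}, $D$ must exceed any prescribed absolute constant. Proposition \ref{large} now gives $V<B_0d$. Finally, Proposition \ref{middle} with $B=B_0$ and $\epsilon=c_0/2$ gives $g+1>\gamma D$, for an absolute $\gamma>0$.

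Thus \eqref{goal} holds unless
$$\kappa\le C,\qquad r\le D\le Cg,\qquad c_0D\le V\le CD.$$
In this remaining case, \eqref{f1} gives
$$\log\#S\le\beta V+C\min\{g,r\}\qquad\text{and}\qquad\log\#S\le Cr.$$
By \S\ref{reduction}, part (1) of Theorem A follows.

Suppose that $\lb$ violates the inequality of part (2). Then the standard triples of \S\ref{reduction} eventually lie in the remaining case. So $\kappa\le C$, $r\le Cg$ and $\volhat(\lb)\ge c_0r$. Moreover $\frac12\volhat(\lb)\le\hhat(\lb)\le Cr$. This proves part (2).\qed

\end{document}
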